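\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\PK}{\mathrm{PK}}
\newcommand{\Frag}{\mathrm{Frag}_{\alpha,-\alpha\delta}}
\newcommand{\eqd}{\overset{d}{=}}

\title{Gamma Randomization, Stable Subordinators, and a Short Proof of the Fragmentation Formula for Gibbs Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ho, James and Lau~\cite{HJL18} determined the law, and the Gibbs partitions, obtained when a $\PD(\alpha\delta,0)$ mass partition is conditioned on its local time and each of its masses is split by an independent $\PD(\alpha,-\alpha\delta)$ mass partition. Their argument rests on the coagulation-fragmentation duality of Pitman~\cite{Pit99} and on identities among beta and tilted stable variables. We give a short proof that needs neither. A change of variable shows that the unnormalized fragments are the jumps of an $\alpha$-stable subordinator multiplied by one independent factor. The partition formula then follows by applying an elementary identity for gamma variables twice, with indices $\alpha$ and $\delta$. Both steps are proved from the basic formulas for Poisson processes. The versions for general mixing distributions and for $\PD(\alpha\delta,\theta)$ follow by a change of measure.
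\end{abstract}

\noindent\textit{AMS subject classifications:} Primary 60C05; secondary 60E05.\\
\textit{Keywords:} fragmentation, gamma randomization, Gibbs partitions, stable Poisson-Kingman distributions.

\section{Introduction}
Sampling from the normalized jumps of a stable subordinator is a classical source of random partitions of $[n]:=\{1,\ldots,n\}$; see~\cite{Pit03,Pit06,PY97}. For $a\in(0,1)$, let $\Delta_{a,1}>\Delta_{a,2}>\cdots$ be the points of a Poisson process on $(0,\infty)$ with intensity
$$
\rho_a(x)\,dx=\frac{a}{\Gamma(1-a)}\,x^{-1-a}\,dx .
$$
Their sum $S_a$ satisfies $\E[e^{-\lambda S_a}]=e^{-\lambda^a}$. Its density $f_a$ is bounded, continuous and positive on $(0,\infty)$, and $\E[S_a^{-\theta}]<\infty$ for $\theta>-a$. The mass partition $(\Delta_{a,\ell}/S_a)$ has the Poisson-Dirichlet law $\PD(a,0)$, and $S_a^{-a}$ is known as its local time or $a$-diversity.

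Given a mass partition, draw $n$ indices independently with the masses as probabilities, and group the elements of $[n]$ whose indices agree. The probability of obtaining a specified partition with block sizes $n_1,\ldots,n_k$ is called the exchangeable partition probability function (EPPF). For $(\Delta_{a,\ell}/S_a)$, we write $\Pi^{[a]}_n$ for the sampled partition, $K^{[a]}_n$ for its number of blocks, $p_a(n_1,\ldots,n_k)$ for the EPPF, and $\PP^{(n)}_{a,0}(k):=\PP(K^{[a]}_n=k)$. The explicit forms of $p_a$ and $\PP^{(n)}_{a,0}$ will not be needed. Throughout, $G_r$ is a $\mathrm{Gamma}(r,1)$ variable independent of everything else.

\subsection{Preliminaries on conditional laws and fragmentation}
Following Pitman~\cite{Pit03}, let $\PD(a|t)$ be the law of $(\Delta_{a,\ell}/S_a)$ given $S_a=t$, and set $\PK_a(\gamma):=\int\PD(a|t)\gamma(dt)$. These Poisson-Kingman laws generate the Gibbs partitions of index $a$~\cite{GP06}. Weighting the underlying probability by $S_a^{-\theta}/\E[S_a^{-\theta}]$, for $\theta>-a$, gives the mass partition the law $\PD(a,\theta)$. Under this weighting we write $S_{a,\theta}$ for $S_a$ and $\PP^{(n)}_{a,\theta}$ for the law of the number of blocks.

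For $\nu,\omega>0$ define, in the notation of~\cite{HJL18},
\begin{equation}\label{fdef}
f^{(\nu)}_{a,\omega}(t):=\frac{a\,\Gamma(\nu+\omega)}{\Gamma(\omega/a)}\,t^{-\nu-\omega}\,(I^\nu_+f_a)(t),
\qquad
(I^\nu_+f_a)(t):=\int_0^t\frac{(t-v)^{\nu-1}}{\Gamma(\nu)}f_a(v)\,dv .
\end{equation}
The Riemann-Liouville integral $I^\nu_+f_a$ is continuous and, being a convolution, has Laplace transform $\lambda^{-\nu}e^{-\lambda^a}$.

Fix $\alpha,\delta\in(0,1)$. The fragmentation operator of~\cite{Pit99} acts on a mass partition $(P_\ell)$ by
$$
\Frag((P_\ell)):=\mathrm{Rank}\big(P_\ell\,Q^{(\ell)}_m;\ \ell,m\ge1\big),
$$
where $(Q^{(\ell)}_m;m\ge1)$, $\ell\ge1$, are iid $\PD(\alpha,-\alpha\delta)$ and independent of the input.

We use the following textbook facts about a Poisson process $N$ with intensity $\mu$; see~\cite[Chapters 2--5]{LP}. Attaching iid marks to its points gives a Poisson process with the product intensity. For measurable $g,F\ge0$ there are the exponential formula and the Mecke formula,
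\begin{align*}
-\log\E\big[e^{-\sum_{x\in N}g(x)}\big]&=\int(1-e^{-g})\,d\mu,\\
\E\sum_{\substack{x_1,\ldots,x_k\in N\\ \text{distinct}}}F(x_1,\ldots,x_k;N)
&=\int\E\,F(x_1,\ldots,x_k;N\cup\{x_1,\ldots,x_k\})\prod_{i=1}^k\mu(dx_i).
\end{align*}
We also use the uniqueness theorems for Laplace transforms of measures and for Laplace functionals of point processes.

\subsection{Outline}
Our subject is the main theorem of Ho, James and Lau~\cite[Theorem 6.1]{HJL18}, restated below as Theorem~\ref{main}. It identifies the fragmentation of $\PD(\alpha\delta|y)$ as a Poisson-Kingman law of index $\alpha$, and expresses its EPPF as a finite mixture of the densities~(\ref{fdef}) of index $\alpha\delta$.

\subsubsection{Earlier approaches}
In~\cite{HJL18}, the law is identified through Pitman's duality~\cite{Pit99} and the product formula for the local times under the dual coagulation. The EPPF is the harder part, and is obtained in the appendix of that paper (Theorem B.1). That argument combines the composition rule for block counts under coagulation, the generalized gamma representation of~\cite[Proposition 21]{PY97}, the beta-stable identity of~\cite[eq.~(2.11)]{JamesLamp}, and a factorization of beta variables. The same authors return to the problem in~\cite{HJL25}, whose Theorem 2.1 derives the law from the duality and the composition of local times in Bertoin and Pitman~\cite{BP00}. James~\cite{James25} extends the duality to general subordinators. He computes joint EPPFs of the fine and coarse partitions from a coupled system of four mixed Poisson processes, and also treats the stable Gibbs class by a change of measure.

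\subsubsection{The present approach}
We do not introduce a coagulation, and the proof never samples from the coarse mass partition. It uses two facts. First, given $K^{[a]}_n=k$, the variable $(G_n/S_a)^a$ is $\mathrm{Gamma}(k,1)$. Second, the fragments of $(\Delta_{\alpha\delta,\ell})$ are distributed as $(S_\delta^{1/\alpha}\Delta_{\alpha,\ell})$. The first fact turns one gamma variable into another, so it can be applied again to its own output. Doing so with the indices $\alpha$ and $\delta$ gives the mixture formula in the single line~(\ref{key}), with no sum over partitions and no constants to evaluate.

Both facts are known in substance, and Remarks~\ref{creditgamma} and~\ref{creditfrag} give their sources. What this note contributes is the reduction of the theorem to them. Section~\ref{sec:gamma} proves the first fact. Section~\ref{sec:frag} proves the second and then the theorem. The appendix deduces~\cite[Theorem B.1]{HJL18}, for every $\theta>-\alpha\delta$, as a consequence.

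\section{A gamma randomization of $S_a$}\label{sec:gamma}
If $X$ is a positive random variable, then $G_n/X$ has the continuous density
\begin{equation}\label{ratio}
\frac{\lambda^{n-1}}{\Gamma(n)}\,\E\big[X^ne^{-\lambda X}\big],\qquad\lambda>0 .
\end{equation}
The expectation is the Laplace transform of the measure $t^n\,\PP(X\in dt)$. Hence \emph{the law of $G_n/X$ determines the law of $X$.}

\begin{lem}\label{gamma}
Let $a\in(0,1)$, and let $\pi$ be a partition of $[n]$ with $k$ blocks.
\begin{enumerate}
\item[(i)] Given $\Pi^{[a]}_n=\pi$, one has $(G_n/S_a)^a\eqd G_k$.
\item[(ii)] A positive variable $X$ satisfies $(G_n/X)^a\eqd G_k$ if and only if it has density $f^{(n-ka)}_{a,ka}$.
\end{enumerate}
In particular $f^{(n-ka)}_{a,ka}$ is a probability density, that of $S_a$ given $K^{[a]}_n=k$.
\end{lem}

\begin{proof}
Let $n_1,\ldots,n_k$ be the block sizes. Given the jumps, the event $\{\Pi^{[a]}_n=\pi\}$ has probability $S_a^{-n}\sum\prod_{i=1}^k\Delta_{a,\ell_i}^{n_i}$, the sum running over distinct $\ell_1,\ldots,\ell_k$. By the Mecke formula,
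$$
\E\big[S_a^ne^{-\lambda S_a};\,\Pi^{[a]}_n=\pi\big]
=e^{-\lambda^a}\prod_{i=1}^k\int_0^\infty x^{n_i}e^{-\lambda x}\rho_a(x)\,dx
\ \propto\ \lambda^{ka-n}e^{-\lambda^a},
$$
since the $i$th integral is a constant multiple of $\lambda^{a-n_i}$. By~(\ref{ratio}), the conditional density of $G_n/S_a$ is proportional to $\lambda^{ka-1}e^{-\lambda^a}$. So is the density of $G_k^{1/a}$, which proves~(i).

Again by~(\ref{ratio}), the relation $G_n/X\eqd G_k^{1/a}$ says that
$$
\E\big[X^ne^{-\lambda X}\big]=\frac{a\,\Gamma(n)}{\Gamma(k)}\,\lambda^{ka-n}e^{-\lambda^a},\qquad\lambda>0 .
$$
The right side is the Laplace transform of $t^nf^{(n-ka)}_{a,ka}(t)$, which proves~(ii).
\end{proof}

\begin{rem}\label{creditgamma}
The Poisson calculation is the one behind Pitman's formulas for Poisson-Kingman EPPFs~\cite{Pit03}, and $G_n/S_a$ is the auxiliary variable of James, Lijoi and Pr\"unster~\cite{JLP}. The unconditional identity $(G_n/S_a)^a\eqd G_{K^{[a]}_n}$ and the density of $S_a$ given $K^{[a]}_n$ are recorded in~\cite[Section 2]{HJL18}. The same randomization appears in~\cite{James25} as the $n$th arrival time of a mixed Poisson process.
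\end{rem}

\section{Gibbs partitions obtained by $\PD(\alpha,-\alpha\delta)$ fragmentation}\label{sec:frag}
We begin by fragmenting the jumps themselves, before they are normalized.

\begin{prop}\label{points}
Let $(Q^{(\ell)}_m;m\ge1)$, $\ell\ge1$, be iid $\PD(\alpha,-\alpha\delta)$ and independent of $(\Delta_{\alpha\delta,\ell})$, and let $S_\delta$ be independent of $(\Delta_{\alpha,m})$. Then, as point processes on $(0,\infty)$,
\begin{equation}\label{pp}
\big\{\Delta_{\alpha\delta,\ell}\,Q^{(\ell)}_m:\ \ell,m\ge1\big\}\eqd\big\{S_\delta^{1/\alpha}\Delta_{\alpha,m}:\ m\ge1\big\}.
\end{equation}
\end{prop}

\begin{proof}
Take a measurable $g\ge0$ with $\psi:=\int_0^\infty(1-e^{-g(x)})\rho_\alpha(x)\,dx<\infty$. This allows every $g$ with compact support in $(0,\infty)$. The exponential formula and scaling give
\begin{equation}\label{scale}
\E\big[e^{-\sum_mg(z\Delta_{\alpha,m})}\big]=e^{-z^\alpha\psi},\qquad z>0 .
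\end{equation}
So the right side of~(\ref{pp}) has Laplace functional $\E[e^{-S_\delta\psi}]=e^{-\psi^\delta}$.

For the left side, regard $(Q^{(\ell)}_m)$ as a mark on $\Delta_{\alpha\delta,\ell}$. Its law is that of $(\Delta_{\alpha,m}/S_\alpha)$ weighted by $cS_\alpha^{\alpha\delta}$, where $c=1/\E[S_\alpha^{\alpha\delta}]$. By the exponential formula, minus the logarithm of the Laplace functional is
$$
c\,\E\int_0^\infty\Big(1-e^{-\sum_mg(x\Delta_{\alpha,m}/S_\alpha)}\Big)S_\alpha^{\alpha\delta}\rho_{\alpha\delta}(x)\,dx
=c\int_0^\infty\big(1-e^{-z^\alpha\psi}\big)\rho_{\alpha\delta}(z)\,dz
=c'\psi^\delta .
$$
The first equality uses the substitution $x=S_\alpha z$, which turns $S_\alpha^{\alpha\delta}\rho_{\alpha\delta}(x)\,dx$ into $\rho_{\alpha\delta}(z)\,dz$, followed by~(\ref{scale}). The second is scaling, and $c'$ does not depend on $g$. For $g(x)=x$ we have $\psi=1$, and the Laplace functional is $\E[e^{-S_{\alpha\delta}}]=e^{-1}$. Hence $c'=1$.
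\end{proof}

\begin{rem}\label{creditfrag}
Proposition~\ref{points} is an unnormalized form of the fragmentation result of~\cite{Pit99}, and is implicit in the subordination picture of~\cite{BP00}. The substitution $x=S_\alpha z$ is the familiar device for stable Poisson processes with multiplicative marks, used in size-biased sampling~\cite{PPY92} and for Ruelle's cascades~\cite{BS98}. James~\cite[Section 3.2]{James10} verifies a related fragmentation identity for generalized gamma bridges by comparing Laplace transforms.
\end{rem}

\subsection{The law $\PD_{\alpha|\delta}(\alpha|y)$ and its EPPF}
With $S_\delta$ as in Proposition~\ref{points}, put $Y:=S_\alpha S_\delta^{1/\alpha}$. Summing the points in~(\ref{pp}) shows that $Y$ has density $f_{\alpha\delta}$. By a change of variable, the density of $S_\alpha$ given $Y=y$ is
$$
f_{\alpha|\alpha\delta}(t|y)=\frac{\alpha\,y^{\alpha-1}t^{-\alpha}f_\delta\big((y/t)^\alpha\big)}{f_{\alpha\delta}(y)}\,f_\alpha(t).
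$$
As in~\cite{HJL18}, define for $y>0$
\begin{equation}\label{law}
\PD_{\alpha|\delta}(\alpha|y):=\int_0^\infty\PD(\alpha|t)\,f_{\alpha|\alpha\delta}(t|y)\,dt .
\end{equation}

\begin{thm}[Ho, James and Lau~\cite{HJL18}]\label{main}
Let $(P_{\ell,0}):=(\Delta_{\alpha\delta,\ell}/S_{\alpha\delta})\sim\PD(\alpha\delta,0)$ and $(P_{\ell,1}):=\Frag((P_{\ell,0}))$. Let $K^{(1)}_n$ be the number of blocks in a partition of $[n]$ sampled from $(P_{\ell,1})$.
\begin{enumerate}
\item[(i)] $(P_{\ell,1})\sim\PD(\alpha,0)$, and its conditional law given $S_{\alpha\delta}=y$ is $\PD_{\alpha|\delta}(\alpha|y)$.
\item[(ii)] For $1\le k\le n$, the conditional density of $S_{\alpha\delta}$ given $K^{(1)}_n=k$ is
\begin{equation}\label{mixture}
\sum_{j=1}^k\PP^{(k)}_{\delta,0}(j)\,f^{(n-j\alpha\delta)}_{\alpha\delta,j\alpha\delta}(y).
\end{equation}
\item[(iii)] For every $y>0$, the EPPF of $\PD_{\alpha|\delta}(\alpha|y)$ is
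\begin{equation}\label{eppf}
p_{\alpha|\delta}(n_1,\ldots,n_k|y)=\Bigg[\sum_{j=1}^k\PP^{(k)}_{\delta,0}(j)\,\frac{f^{(n-j\alpha\delta)}_{\alpha\delta,j\alpha\delta}(y)}{f_{\alpha\delta}(y)}\Bigg]\,p_\alpha(n_1,\ldots,n_k).
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
On each side of~(\ref{pp}), take the sum of the points together with the ranked points divided by that sum. This gives
\begin{equation}\label{pair}
\big(S_{\alpha\delta},(P_{\ell,1})\big)\eqd\big(Y,(\Delta_{\alpha,\ell}/S_\alpha)\big),
\end{equation}
so we may work with the pair on the right. Since $S_\delta$ is independent of $(\Delta_{\alpha,\ell})$, the law of $(\Delta_{\alpha,\ell}/S_\alpha)$ given $S_\alpha=t$ and $Y=y$ is $\PD(\alpha|t)$. Integrating against $f_{\alpha|\alpha\delta}(t|y)$ proves~(i).

Now condition on $\Pi^{[\alpha]}_n=\pi$, where $\pi$ has $k$ blocks. The variables $G_n$, $S_\alpha$ and $S_\delta$ remain independent, and only the law of $S_\alpha$ changes. Two applications of Lemma~\ref{gamma}(i) give
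\begin{equation}\label{key}
\left(\frac{G_n}{Y}\right)^{\alpha\delta}
=\left(\frac{(G_n/S_\alpha)^\alpha}{S_\delta}\right)^{\delta}
\eqd\left(\frac{G_k}{S_\delta}\right)^{\delta}
\sim\ \sum_{j=1}^k\PP^{(k)}_{\delta,0}(j)\,\mathrm{Gamma}(j,1).
\end{equation}
The second application has index $\delta$ and sample size $k$, and is averaged over $\Pi^{[\delta]}_k$. If $X$ has density~(\ref{mixture}), then by Lemma~\ref{gamma}(ii) the variable $(G_n/X)^{\alpha\delta}$ has this same mixed gamma law. The law of $G_n/X$ determines that of $X$, so $Y$ has density~(\ref{mixture}) given $\Pi^{[\alpha]}_n=\pi$. This density depends on $\pi$ only through $k$, which proves~(ii).

Bayes' rule and~(i) now give~(\ref{eppf}) for almost every $y$. Its right side is continuous in $y$. So is its left side, by dominated convergence in~(\ref{law}), because $f_\delta$ is bounded and continuous and $\E[S_\alpha^{-\alpha}]<\infty$. This proves~(iii).
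\end{proof}

\begin{rem}
Statement~(i) also holds for each individual $y$ if one uses the standard version of $\PD(\alpha\delta|y)$ from~\cite{Pit03}, whose EPPF is continuous in $y$. Indeed, a sample from $\Frag((P_\ell))$ is obtained by sampling from $(P_\ell)$ and splitting the blocks independently. Each value of the new EPPF is therefore a fixed finite linear combination of values of the old one. So the fragmentation of $\PD(\alpha\delta|y)$ has an EPPF that is continuous in $y$, and it must equal~(\ref{eppf}) everywhere. The EPPF determines the law of the mass partition~\cite[Chapter 2]{Pit06}.
\end{rem}

Mixing over $y$ recovers~\cite[Corollary 6.1 and Proposition 6.2]{HJL18}.

\begin{cor}
Let $(P_{\ell,0})\sim\PK_{\alpha\delta}(\gamma)$, where $\gamma(dy)=h(y)f_{\alpha\delta}(y)\,dy$. Then $\Frag((P_{\ell,0}))$ has law $\PK_\alpha(\gamma_{\alpha|\delta})$, where $\gamma_{\alpha|\delta}(dt)=\E[h(tS_\delta^{1/\alpha})]f_\alpha(t)\,dt$. Its EPPF is
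$$
\Bigg[\sum_{j=1}^k\PP^{(k)}_{\delta,0}(j)\,\E\big[h(S_{\alpha\delta})\,\big|\,K^{[\alpha\delta]}_n=j\big]\Bigg]\,p_\alpha(n_1,\ldots,n_k).
$$
\end{cor}

\begin{proof}
Weight the two sides of~(\ref{pair}) by $h(S_{\alpha\delta})$ and $h(Y)$, and integrate out $S_\delta$ to obtain the law. For the EPPF, integrate~(\ref{eppf}) against $\gamma$ and use the last assertion of Lemma~\ref{gamma}.
\end{proof}

\appendix
\section{Conditional laws in the $\PD(\alpha\delta,\theta)$ case}
In~\cite{HJL18} the theorem is deduced from a description of $S_{\alpha\delta,\theta}$ given the number of blocks, Theorem B.1 there. Here we deduce that description from the theorem. Taking moments in Lemma~\ref{gamma}(i) gives
\begin{equation}\label{moments}
\E\big[S_a^{-s}\,\big|\,K^{[a]}_n=k\big]=\frac{\E[G_k^{s/a}]}{\E[G_n^s]}=\frac{\Gamma(n)\,\Gamma(\frac sa+k)}{\Gamma(k)\,\Gamma(s+n)},\qquad s>-a .
\end{equation}
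By~(\ref{fdef}), $t^{-s}f^{(n-ka)}_{a,ka}(t)$ equals this constant times $f^{(n-ka)}_{a,s+ka}(t)$. The latter is therefore a probability density. Let $\beta_{u,v}$ denote a $\mathrm{Beta}(u,v)$ variable.

\begin{cor}
Let $\theta>-\alpha\delta$. Let $S_{\alpha,\theta}$ and $K^{(1)}_n$ be the total mass and the number of blocks under $\PD(\alpha,\theta)$, and let $S_{\delta,\theta/\alpha}$ be independent of them. Set $S_{\alpha\delta,\theta}:=S_{\alpha,\theta}\,S_{\delta,\theta/\alpha}^{1/\alpha}$. Given $K^{(1)}_n=k$, the following hold.
\begin{enumerate}
\item[(i)] $S_{\alpha\delta,\theta}$ has density $\sum_{j=1}^k\PP^{(k)}_{\delta,\theta/\alpha}(j)\,f^{(n-j\alpha\delta)}_{\alpha\delta,\theta+j\alpha\delta}(y)$.
\item[(ii)] $S_{\alpha\delta,\theta}$ is distributed as the independent product $S_{\alpha,\theta+n}\;\beta^{-1/\alpha}_{\frac\theta\alpha+k,\frac n\alpha-k}\;S_{\delta,\theta/\alpha}^{1/\alpha}$.
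\end{enumerate}
\end{cor}

\begin{proof}
This setting is the right side of~(\ref{pair}) weighted by a constant multiple of $Y^{-\theta}=S_\alpha^{-\theta}S_\delta^{-\theta/\alpha}$. The required density is thus proportional to $y^{-\theta}$ times~(\ref{mixture}). It is therefore a mixture of the densities $f^{(n-j\alpha\delta)}_{\alpha\delta,\theta+j\alpha\delta}$, with weights proportional in $j$ to
$$
\PP^{(k)}_{\delta,0}(j)\,\frac{\Gamma(\frac{\theta}{\alpha\delta}+j)}{\Gamma(j)}
\ \propto\ \PP^{(k)}_{\delta,0}(j)\,\E\big[S_\delta^{-\theta/\alpha}\,\big|\,K^{[\delta]}_k=j\big]
\ \propto\ \PP^{(k)}_{\delta,\theta/\alpha}(j).
$$
This proves~(i). For $s\ge0$, formula~(\ref{moments}) and its case $n=k=1$ give, respectively,
\begin{align*}
\E\big[S_{\alpha,\theta}^{-s}\,\big|\,K^{(1)}_n=k\big]&=\frac{\Gamma(\theta+n)}{\Gamma(\theta+n+s)}\cdot\frac{\Gamma(\frac{\theta+s}{\alpha}+k)}{\Gamma(\frac\theta\alpha+k)},\\
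\E\big[S_{\alpha,\theta+n}^{-s}\big]&=\frac{\Gamma(\theta+n)}{\Gamma(\theta+n+s)}\cdot\frac{\Gamma(\frac{\theta+n+s}{\alpha})}{\Gamma(\frac{\theta+n}{\alpha})}.
\end{align*}
The first divided by the second is the moment of order $s/\alpha$ of $\beta_{\frac\theta\alpha+k,\frac n\alpha-k}$. Uniqueness of Mellin transforms and the independence of $S_{\delta,\theta/\alpha}$ give~(ii).
\end{proof}

\end{document}
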